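\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[1]{itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PM}{pm}

\title{A short proof of the Horak--Kim theorem on perfect matchings in connected cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A short proof is given of the theorem of Horak and Kim that determines the
  largest number of perfect matchings in a simple connected cubic graph on $2n$
  vertices, together with all extremal graphs. The proof is self-contained and
  needs neither a computer nor a list of small graphs. It rests on a
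  Fibonacci bound for bipartite graphs of maximum degree at most three with no
  cubic component.
\end{abstract}

\tableofcontents

\section{Introduction}

How many perfect matchings can a cubic graph of given order have? We write
$\PM(G)$ for the number of perfect matchings of $G$; the graph with no vertices
has one. Graphs are simple unless stated otherwise.

When the graph is allowed to be disconnected, the question is addressed by a
special case of a theorem on degree sequences.

\begin{theorem}[Alon--Friedland \cite{AF08}, 2008]
  Every cubic graph $G$ on $2n$ vertices satisfies $\PM(G) \le 6^{n/3}$, and
  disjoint unions of copies of $K_{3,3}$ give equality.
\end{theorem}

Among connected cubic multigraphs the maximum is $2^n+1$, by a result of
Galbiati \cite{Gal81}. Our subject is the answer for graphs that are both simple
and connected. Let $f_0=0$, $f_1=1$, $f_2=1,\dotsc$ be the Fibonacci numbers,
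and put
\[
  m_2=3,\quad m_3=6,\quad m_4=9,\quad m_5=13,\quad m_n=4f_{n-1}\ \ (n\ge 6).
\]

\begin{theorem}[Horak--Kim \cite{HK22}, 2022] \label{thm:main}
  Every connected cubic graph $G$ on $2n$ vertices satisfies $\PM(G)\le m_n$.
  The graphs attaining the bound are, up to isomorphism, exactly the members of
  the family $M_n$ described in Section~\ref{sec:maximal}.
\end{theorem}

The proof in \cite{HK22} checks the $60$ bipartite graphs with $n\le 8$ by
computer. It then runs an induction with eight terminal cases, each with its own
modification of the graph. Li, Sun and Cui \cite{LSC26} recently found the
maximum for $3$-connected cubic graphs, using Theorem~\ref{thm:main} as an input.
We know of no other earlier proof of the theorem.

Many of the cases in \cite{HK22} arise because every reduced graph has to be
simple, connected and cubic again. We avoid them by leaving the class of cubic
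graphs. Lemma~\ref{lem:key} shows that a bipartite graph $H$ with $2n$ vertices,
cyclomatic number $r$, maximum degree at most three and no cubic component
satisfies
\[
  \PM(H)\le 2^{r+1-n}f_{2n-r}.
\]
Its proof only deletes edges and vertices. This bound settles cubic bipartite
graphs with a $2$-edge-cut at once, and it explains the value of $m_n$ through
the identity $4f_{s+t-1}=(2f_s)(2f_t)+(2f_{s-1})(2f_{t-1})$. For the other cubic
bipartite graphs it gives a recursion that is exact at the values $9$, $13$ and
$20$, so the induction can start from $K_{3,3}$ alone.

\begin{remark}
  Several ingredients are borrowed. The passage to bipartite graphs is due to
  Alon and Friedland \cite{AF08}, and we apply it as in \cite{HK22}. The broad
  division into three cases, the shrinking of a $4$-cycle to an edge, and the
  reduction with factor $3/2$ for graphs without $4$-cycles also come from
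  \cite{HK22}. The expansion around a $4$-cycle in Subcase~2-2 is the two-rung
  case of a formula in \cite[Lemma~3.9]{LSC26}. Inducting over bipartite graphs
  with deficient degrees is the idea behind Voorhoeve's lower bound \cite{Voo79}.
  Other upper bounds in terms of order and size were given by Foregger
  \cite{For75} and, for graphs without $4$-cycles, by Araujo, Balogh and Wang
  \cite{ABW22}. What is new here, as far as we know, is Lemma~\ref{lem:key} and
  its use. No result of these papers is assumed below.
\end{remark}

\section{The maximal graphs} \label{sec:maximal}

We record the arithmetic that will be needed, and then describe the extremal
graphs.

\begin{lemma} \label{lem:fib} \quad
  \begin{enumerate}[label=(\roman*)]
    \item \label{f:add} For $s,t\ge1$,
      \[
        f_{s+t-1}=f_sf_t+f_{s-1}f_{t-1},\qquad
        f_{s+t}=f_sf_t+f_sf_{t-1}+f_{s-1}f_t.
      \]
    \item \label{f:ratio} For $k\ge1$, $f_{k+1}\le 2f_k$, strictly if $k\ge3$.
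    \item \label{f:prod} For $s,t\ge2$, $2f_sf_t\le f_{s+t}$.
    \item \label{f:six} For $n\ge4$, $6f_{n-2}<m_n$.
    \item \label{f:step} For $n\ge4$, $m_{n-1}+f_{n-1}+f_{n-3}\le m_n$, strictly
      if $n\ge7$.
    \item \label{f:square} For $n\ge3$, $m_{2n}<m_n^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part \ref{f:add} is the addition formula, applied to $(s,t)$ and to $(s,t+1)$.
  The ratios $f_{k+1}/f_k$ begin $1,2,\frac32,\frac53$. They stay in
  $[\frac85,\frac53]$ for $k\ge4$, because $x\mapsto1+1/x$ maps this interval
  into itself. This gives \ref{f:ratio}, and also \ref{f:six}, whose first two
  cases read $6<9$ and $12<13$. Part \ref{f:prod} follows from \ref{f:ratio} and
  the second identity in \ref{f:add}.

  The first three cases of \ref{f:step} are $6+2+1=9$, $9+3+1=13$ and
  $13+5+2=20$. For $n\ge7$ we have $m_n-m_{n-1}=4f_{n-3}$ and
  $f_{n-1}=f_{n-2}+f_{n-3}<3f_{n-3}$. Finally, $m_6=20<m_3^2$, and for $n\ge4$
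  the bound $f_n\le\frac53f_{n-1}$ gives
  $m_{2n}=4(f_n^2+f_{n-1}^2)<16f_{n-1}^2\le m_n^2$.
\end{proof}

For $n\ge3$, let $W_n$ have vertices $u_i,v_i$ and edges
$u_iv_{i-1},u_iv_i,u_iv_{i+1}$, where $i\in\mathbb Z/n\mathbb Z$. The edges
$u_iv_i$ are its \textbf{rungs}. Thus $W_3=K_{3,3}$, the graph $W_4$ is $K_{4,4}$
minus a perfect matching, $W_5$ is a M\"obius ladder, and $W_6$ is a circular
ladder.

Let $T_3$ be $K_{3,3}$ minus an edge. To obtain $T_{k+1}$ from $T_k$, add two
adjacent vertices and join them by two disjoint edges to the two vertices of
degree two in $T_k$. Each $T_k$ has an automorphism exchanging its vertices of
degree two. For $s,t\ge3$, join the vertices of degree two in $T_s$ to those in
$T_t$ by two disjoint edges. The resulting graph $B_n$ depends only on $n=s+t$:
it is a ladder with $n-6$ rungs and a copy of $T_3$ attached at each end.

\begin{definition}
  The family $M_n$ is $\{K_4\}$ for $n=2$, $\{W_n\}$ for $3\le n\le5$,
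  $\{W_6,B_6\}$ for $n=6$, and $\{B_n\}$ for $n\ge7$.
\end{definition}

\begin{proposition} \label{prop:count}
  Each graph in $M_n$ has $m_n$ perfect matchings. An edge of $W_5$ that is not a
  rung lies in exactly four perfect matchings.
\end{proposition}

\begin{proof}
  Clearly $\PM(K_4)=3$. The perfect matchings of $W_n$ correspond to the
  permutations of $\mathbb Z/n\mathbb Z$ that move each point by at most one step.
  These are the two rotations by one step and the involutions given by matchings
  of the $n$-cycle. For $n=3,4,5,6$ the cycle has $4,7,11,18$ matchings, as
  required. An edge of $W_5$ that is not a rung is used by one rotation and three
  involutions.

  Let $T_k^\circ$ be $T_k$ without its two vertices of degree two. Then
  $T_{k+1}^\circ=T_k$ and $\PM(T_{k+1})=\PM(T_k)+\PM(T_k^\circ)$. Starting from
  $\PM(T_3)=4$ and $\PM(T_3^\circ)=2$, we get $\PM(T_k)=2f_k$ and
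  $\PM(T_k^\circ)=2f_{k-1}$. By parity, a perfect matching of $B_n$ uses both or
  neither of the edges between $T_s$ and $T_t$. Hence
  $\PM(B_n)=4f_sf_t+4f_{s-1}f_{t-1}=4f_{n-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

We prove the bound for graphs with no cubic component, apply it to induced
subgraphs of a cubic bipartite graph, and remove the bipartiteness assumption at
the end.

The \textbf{cyclomatic number} of a graph $H$ with $c$ components is
$r(H)=|E(H)|-|V(H)|+c$. It is the dimension of the cycle space, so it is additive
over components and does not increase on passing to a subgraph.

\begin{lemma} \label{lem:key}
  Let $H$ be a bipartite graph on $2n\ge2$ vertices, with maximum degree at most
  three and no cubic component, and let $r=r(H)$. Then
  \[
    \PM(H)\le F(n,r):=2^{r+1-n}f_{2n-r}.
  \]
\end{lemma}

\begin{proof}
  The function $F(n,r)$ is nondecreasing in $r$ for $0\le r\le n$, by
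  Lemma~\ref{lem:fib}\ref{f:ratio}, and it satisfies
  \begin{equation} \label{eq:F}
    F(n,r)=2F(n-1,r-2)=F(n-1,r-1)+F(n-2,r-2).
  \end{equation}
  No subgraph of $H$ has a cubic component, so we can use induction on the number
  of edges. We may assume that $H$ has a perfect matching. Then every component
  has an even number $2j$ of vertices and at most $3j-1$ edges, hence cyclomatic
  number at most $j$. In particular $r\le n$.

  Suppose that $H$ is a disjoint union of two nonempty graphs, with orders $2n_i$
  and cyclomatic numbers $r_i$. We have $s_i:=2n_i-r_i\ge2$, because $r_i\le n_i$,
  and $r_i=0$ if $n_i=1$. Induction and Lemma~\ref{lem:fib}\ref{f:prod} give
  $\PM(H)\le2^{r+2-n}f_{s_1}f_{s_2}\le F(n,r)$. If some edge lies in no perfect
  matching, we delete it and use induction and monotonicity. The bound also holds
  for a single edge and for a cycle, since $F(1,0)=1$ and $f_{2n-1}\ge2^{n-1}$.

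  So let $H$ be connected, neither an edge nor a cycle, with every edge in a
  perfect matching. Then $H$ has no bridge: by parity a bridge would lie in all
  perfect matchings, and an edge adjacent to it in none. Thus all degrees are two
  or three, and both occur. Choose a vertex $v$ of degree two with a neighbor $b$
  of degree three, and let $a$ be its other neighbor. Note that $n\ge3$.

  For $u\in\{a,b\}$, at most three edges leave $\{v,u\}$, and each component of
  $H-v-u$ receives at least two of them. Hence $H-v-u$ is connected. It has
  $\deg u+1$ fewer edges than $H$, so
  \[
    r(H-v-u)=r+1-\deg u.
  \]
  Now expand
  \[
    \PM(H)=\PM(H-v-a)+\PM(H-v-b).
  \]
  If $\deg a=3$, both terms are at most $F(n-1,r-2)$. If $\deg a=2$, the first
  term is at most $F(n-1,r-1)$, and $a$ is a leaf of $H-v-b$. Deleting this leaf
  and its neighbor preserves the number of perfect matchings and does not raise
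  the cyclomatic number, so the second term is at most $F(n-2,r-2)$. In both cases
  \eqref{eq:F} completes the induction.
\end{proof}

In what follows, $G$ is a connected cubic bipartite graph whose color classes are
black and white. For $X\subseteq V(G)$ we abbreviate $\PM(G[X])$ to $\PM(X)$.

\begin{definition}
  A set $X\subseteq V(G)$ is a \textbf{shore} if exactly two edges leave it. The
  ends of these edges in $X$ are its \textbf{terminals}, and $X^\circ$ is $X$
  without its terminals.
\end{definition}

\begin{lemma} \label{lem:shore} \quad
  \begin{enumerate}[label=(\roman*)]
    \item \label{s:basic} There is no bridge in $G$. A shore has one terminal of
      each color, and it has $2k$ vertices for some $k\ge3$. If $k=3$, it induces
      $T_3$.
    \item \label{s:bound} If $X\subsetneq V(G)$ has $2k\ge2$ vertices, then
      $\PM(X)\le2f_k$. Moreover, $\PM(X)\le f_{k+1}$ unless every component of
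      $G[X]$ is a shore.
    \item \label{s:equal} If a shore $X$ with $2k$ vertices has $\PM(X)=2f_k$ and
      $\PM(X^\circ)=2f_{k-1}$, then it induces $T_k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{s:basic} Let $X$ have $k$ black and $k'$ white vertices, and let $e$ and
  $e'$ edges leave $X$ at black and at white vertices, respectively. Counting the
  edges inside $X$ gives $3k-e=3k'-e'$. This excludes $e+e'=1$, and for a shore it
  forces $e=e'=1$ and $k=k'$. A shore therefore spans $3k-1\le k^2$ edges, which
  gives $k\ge3$ and the claim about $k=3$.

  \ref{s:bound} We may assume that $\PM(X)>0$, so all components of $G[X]$ have
  even order. If a component has $2j$ vertices and $\ell$ edges leave it, then it
  spans $3j-\ell/2$ edges and has cyclomatic number $j+1-\ell/2$. Here $\ell$ is
  even, and positive because $G$ is connected. Thus $r(G[X])\le k$, with equality
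  only if every component is a shore. Now apply Lemma~\ref{lem:key}, noting that
  $F(k,k)=2f_k$ and $F(k,k-1)=f_{k+1}$.

  \ref{s:equal} We use induction on $k$, and by \ref{s:basic} we may take $k\ge4$.
  If the terminals are adjacent, then $Y=X^\circ$ is a shore and
  $\PM(Y^\circ)=\PM(X)-\PM(Y)=2f_{k-2}$. So $Y$ induces $T_{k-1}$, and $X$ induces
  $T_k$.

  Otherwise four edges leave $X^\circ$. Since $\PM(X^\circ)=2f_{k-1}>f_k$, part
  \ref{s:bound} shows that $G[X^\circ]$ has exactly two components $Y$ and $Z$,
  both shores. Let their orders be $2s$ and $2t$, where $s+t=k-1$. By
  \ref{s:basic}, each sends one edge to each terminal of $X$. By parity, a perfect
  matching of $G[X]$ matches both terminals into $Y$ or both into $Z$. Hence
  \ref{s:bound} and Lemma~\ref{lem:fib}\ref{f:add} give
  \begin{align*}
    2f_{k-1}+2f_k&=\PM(X^\circ)+\PM(X)\\
    &=\PM(Y)\PM(Z)+\PM(Y)\PM(Z^\circ)+\PM(Y^\circ)\PM(Z)\\
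    &\le4(f_sf_t+f_sf_{t-1}+f_{s-1}f_t)=4f_{k-1},
  \end{align*}
  which contradicts $f_k>f_{k-1}$.
\end{proof}

\begin{theorem} \label{thm:bipartite}
  A connected cubic bipartite graph $G$ on $2n$ vertices has $\PM(G)\le m_n$, with
  equality only if it is isomorphic to a member of $M_n$.
\end{theorem}

\begin{proof}
  We induct on $n$. The only graph with $n\le3$ is $K_{3,3}$, so let $n\ge4$.

  \medskip
  \textbf{Case 1.} There is a shore $X$. Its complement $Y$ is also a shore. Write
  $|X|=2s$ and $|Y|=2t$, so that $n=s+t\ge6$. A perfect matching uses both or
  neither of the edges between $X$ and $Y$. By
  Lemma~\ref{lem:shore}\ref{s:bound},
  \begin{align*}
    \PM(G)&=\PM(X)\PM(Y)+\PM(X^\circ)\PM(Y^\circ)\\
    &\le4f_sf_t+4f_{s-1}f_{t-1}=m_n.
  \end{align*}
  If equality holds, then $X$ and $Y$ induce $T_s$ and $T_t$ by
  Lemma~\ref{lem:shore}\ref{s:equal}, and $G\cong B_n$.

  \medskip
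  From now on we assume that there is no shore. By Lemma~\ref{lem:shore}, at least
  three edges leave every nonempty proper subset of $V(G)$, and
  \begin{equation} \label{eq:induced}
    \PM(X)\le f_{k+1}\qquad\text{whenever }X\subsetneq V(G)\text{ and }|X|=2k\ge0.
  \end{equation}

  \textbf{Case 2.} There is a $4$-cycle $xyzw$. Let $a,b,c,d$ be the neighbors of
  $x,y,z,w$, respectively, outside the cycle. As $G$ is bipartite, the only
  possible coincidences are $a=c$ and $b=d$.

  \textbf{Subcase 2-1.} There is a coincidence, say $a=c$. Then $x$ and $z$ have
  the same three neighbors. There are six ways to match $x$ and $z$, and each
  leaves only one possible partner for the remaining common neighbor. Applying
  \eqref{eq:induced} to the other $2(n-3)$ vertices, we get
  $\PM(G)\le6f_{n-2}<m_n$ by Lemma~\ref{lem:fib}\ref{f:six}.

  \textbf{Subcase 2-2.} The vertices $a,b,c,d$ are distinct. Let
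  $H=G-\{x,y,z,w\}$, and put
  \begin{equation} \label{eq:pq}
    p=\PM(H),\qquad q=\sum_{i\in\{a,c\}}\ \sum_{j\in\{b,d\}}\PM(H-i-j).
  \end{equation}
  Form $G'$ from $G$ by merging $x,z$ into a vertex $u$, merging $y,w$ into a
  vertex $v$, and keeping a single edge $uv$. This is a simple connected cubic
  bipartite graph on $2(n-1)$ vertices. Sorting perfect matchings by the edges
  leaving $V(H)$ that they use, we find
  \[
    \PM(G')=p+q,\qquad \PM(G)=2p+q+\PM(H-\{a,b,c,d\}).
  \]
  By induction, \eqref{eq:induced} and Lemma~\ref{lem:fib}\ref{f:step},
  \begin{align*}
    \PM(G)&=\PM(G')+p+\PM(H-\{a,b,c,d\})\\
    &\le m_{n-1}+f_{n-1}+f_{n-3}\le m_n.
  \end{align*}

  If equality holds, then $n\le6$, $G'\cong W_{n-1}$, and $uv$ lies in $p=f_{n-1}$
  perfect matchings of $G'$. We may take $uv$ to be a rung: $W_3$ and $W_4$ are
  edge-transitive, and for $n=6$ we have $p=5$, so Proposition~\ref{prop:count}
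  applies. The pair $(G',uv)$ determines $G$ up to isomorphism, and undoing the
  merger turns a rung into two consecutive rungs. Hence $G\cong W_n$.

  \medskip
  \textbf{Case 3.} There is no $4$-cycle. Then every vertex has six vertices at
  distance two, all of its own color, so $n\ge7$. Among the three edges at a
  vertex, choose an edge $uv$ that lies in at least a third of the perfect
  matchings. Let $a,c$ be the other neighbors of $u$, and $b,d$ those of $v$. Put
  $H=G-u-v$ and define $p,q$ by \eqref{eq:pq}. Then $\PM(G)=p+q$ and
  $p\ge\frac13\PM(G)$.

  The graph $H$ is connected, since only four edges leave it and each component
  needs three. None of $ab,cd,ad,cb$ is an edge, since $G$ has no $4$-cycle. So
  $G_1=H+ab+cd$ and $G_2=H+ad+cb$ are simple connected cubic bipartite graphs on
  $2(n-1)$ vertices. Counting their perfect matchings that use at most one new
  edge gives
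  \[
    \tfrac43\PM(G)\le2p+q\le\PM(G_1)+\PM(G_2)\le2m_{n-1}=8f_{n-2}.
  \]
  Once again $\PM(G)\le6f_{n-2}<m_n$.
\end{proof}

It remains to treat graphs that are not bipartite.

\begin{definition}
  The \textbf{bipartite double cover} $D(G)$ of an arbitrary graph $G$ has two
  vertices $v',v''$ for each vertex $v$ of $G$, and two edges $v'w'',w'v''$ for
  each edge $vw$ of $G$.
\end{definition}

\begin{lemma}[Alon--Friedland \cite{AF08}] \label{lem:double}
  Every graph $G$ satisfies $\PM(G)^2\le\PM(D(G))$.
\end{lemma}

\begin{proof}
  The perfect matchings of $D(G)$ correspond to the permutations of $V(G)$ that
  send each vertex to a neighbor. Fix a linear order on $V(G)$. For an ordered
  pair $(P,Q)$ of perfect matchings of $G$, the components of $P\cup Q$ are common
  edges and alternating cycles. Swap the ends of each common edge, and rotate each
  cycle by one step, in the direction that sends its least vertex to its partner
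  in $P$. This is a permutation of the required kind, and it determines $(P,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The members of $M_n$ attain the bound by Proposition~\ref{prop:count}. For $n=2$
  the only cubic graph is $K_4$, and Theorem~\ref{thm:bipartite} covers bipartite
  graphs. So let $n\ge3$, and let $G$ be connected, cubic and not bipartite. Any
  two vertices of $G$ are joined by walks of both parities, so $D(G)$ is a
  connected cubic bipartite graph on $4n$ vertices. By Lemma~\ref{lem:double},
  Theorem~\ref{thm:bipartite} and Lemma~\ref{lem:fib}\ref{f:square},
  \[
    \PM(G)^2\le\PM(D(G))\le m_{2n}<m_n^2. \qedhere
  \]
\end{proof}

\end{document}
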